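\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bU}{\mathbf U^-}
\newcommand{\bc}{\mathbf c}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\hg}{\widehat{\lie g}}
\newcommand{\hn}{\widehat{\lie n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\tc}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

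\title[Polyhedral formulas for Kirillov--Reshetikhin modules]
{Polyhedral formulas for Kirillov--Reshetikhin modules and their fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit polyhedral formula for the graded character of every
Kirillov--Reshetikhin module of a current or twisted current algebra. Outside
type $A_{2n}^{(2)}$ it extends to all fusion products of these modules. The
irreducible summands are indexed by the lattice points of one convex polytope,
on which the highest weight and the grade are affine functions. We also obtain
closed formulas at node $5$ of $E_7$ and node $2$ of $E_8$.
\end{abstract}

\maketitle

\section*{Introduction}

Chari and Moura \cite{CM2} computed the graded characters of the
Kirillov--Reshetikhin modules $KR^\sigma(m\omega_i)$ of types $G_2^{(1)}$ and
$D_4^{(3)}$, confirming conjectures of \cite{HKOTY}, \cite{HKOTT}. Their answer
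is a \emph{polyhedral formula}: there is one irreducible summand for each
lattice point in the $m$-th dilate of a fixed polytope, and its highest weight
and grade depend linearly on the point and on $m$. The graded characters of all
Kirillov--Reshetikhin modules and their fusion products have since been
identified with fermionic sums, outside type $A_{2n}^{(2)}$ \cite{AK},
\cite{DK}, \cite{Lin}. Those sums run over configurations and are not of this
form. In the untwisted types, explicit polyhedral formulas are known when
$\alpha_i$ has coefficient at most two in the highest root \cite{C},
\cite{CM1}, for $G_2$, and for one further node in each of $F_4$, $E_6$, $E_7$,
$E_8$ \cite{Sc}. This is the list in Lee's recent paper \cite{Le}, where such
formulas are expected at all nodes. It leaves out node $3$ of $F_4$, nodes
$4,5$ of $E_7$ and nodes $2,\dots,6$ of $E_8$, in Bourbaki's numbering.

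Here we prove a uniform polyhedral formula for all types, twisted or not, all
nodes and all $m$. The inequalities are given explicitly by trails in the sense
of Berenstein and Zelevinsky, and in types $G_2^{(1)}$ and $D_4^{(3)}$ they
reduce to those of \cite{CM2}. Outside type $A_{2n}^{(2)}$ the formula holds for
an arbitrary fusion product of Kirillov--Reshetikhin modules. Thus each
coefficient of the corresponding fermionic sum counts the lattice points of a
convex polytope. On the way we extend Naoi's presentation \cite{N} of these
fusion products to the twisted case. Finally we give closed formulas at node $5$
of $E_7$ and node $2$ of $E_8$, the two remaining nodes of coefficient three. We
do not treat products of several modules in type $A_{2n}^{(2)}$, and our general
system of inequalities is not minimal.

When a Kirillov--Reshetikhin module is a Demazure module, the existence of some
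polytope can be deduced from Littelmann's string cones \cite{Li}, which in
affine type are described by a piecewise linear recursion. That argument does
not cover all $m$ at short nodes, nor general fusion products. For nodes at which
the module is irreducible over the finite-dimensional algebra, Lusztig data and
trails were used to describe Kirillov--Reshetikhin crystals in work beginning
with \cite{Kw}; see \cite{JS}, and \cite{O} for another polytope model.

The proof has two parts. We first show that the left ideal defining the module
is spanned by part of the canonical basis of the affine algebra. For a single
module this is essentially Kimura's theorem \cite{Ki1}. For fusion products we
need the stronger fact that reflecting \emph{any} left ideal with this property
produces another one. We then compute Kashiwara's functions on affine Lusztig
data. In finite type this was done in \cite{BZ} using the longest element. We
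replace it by an insertion rule, and lift the rule to the dual group in the
manner of \cite{BK}, \cite{BZ}.

Section \ref{prel} contains notation and the results we quote. The theorems are
stated in Section \ref{mods}. The main one is proved in Sections
\ref{ineq}--\ref{fusion}, and the closed formulas in Section \ref{exc}.

\section{Preliminaries}\label{prel}

\subsection{Current algebras and affine roots}\label{cur}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra
and $\sigma$ a diagram automorphism of order $r\in\{1,2,3\}$. Let $\sigma$ act
on $t$ by a primitive $r$-th root of unity, and let
$\lie g[t]^\sigma=\bigoplus_{s\ge0}\lie g_s\otimes t^s$ be the fixed subalgebra
of $\lie g[t]$. Each $\lie g_s$ is an irreducible module for
$\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$. We write $I$, $\omega_j$,
$P^+$ and $V(\mu)$ for the nodes, fundamental weights, dominant weights and
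irreducible modules of $\lie g_0$.

Let $\hg$ be the associated affine algebra \cite[Ch.~7, 8]{Kac}, with nodes
$I\cup\{0\}$, Chevalley generators $e_j,f_j,h_j$, simple roots $\alpha_j$ and
positive part $\hn$. Then $\lie g[t]^\sigma=\lie n_0^-\oplus\lie h_0\oplus\hn$.
We write a root as $\beta=\bar\beta+\deg(\beta)\delta$, where $\bar\beta$ is its
$\lie h_0$--weight and $\deg\beta$ its degree in $t$. Weyl group elements act on
$\hg$ through their usual lifts.

A node $j\in I$ is a $\sigma$--orbit of nodes of $\lie g$; put $r_j=r/\#j$. Fix
a negative Chevalley generator $f$ of $\lie g$ in this orbit, let $y_{j,p}$ be
the $\sigma$--average of $f\otimes t^{pr_j}$, and set
$$Y_{j,s}(z)=\sum_{p\ge0}y_{j,s+p}z^{p+1},\qquad Y_j=Y_{j,0}.$$
The $y_{j,p}$, $p\ge0$, generate $\lie n^-[t]^\sigma$. This follows by induction
on height from the irreducibility of the $\lie g_s$. Outside type
$A_{2n}^{(2)}$, the $y_{j,p}$ with $j$ fixed are the elements $f\otimes t^p$ of
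a copy of $\lie{sl}_2[t]$.

For a graded module $M=\bigoplus_n M[n]$ we put $\ch_tM=\sum_nt^n\ch M[n]$, and
$m_{\mu,n}(M)$ denotes the multiplicity of $V(\mu)$ in $M[n]$.

\subsection{Canonical bases}\label{can}
Let $\bU$ be the negative half of the quantized enveloping algebra of $\hg$,
whose generators we call $E_j,F_j,k_j$. Let $G(b)$, $b\in B(\infty)$, be its
canonical basis, and $G^*(b)$ the dual basis for Kashiwara's form. The weight of
a crystal element $b$ is written $-|b|$, so that
$\varphi_j(b)=\ve_j(b)-|b|(h_j)$. Setting $q=1$ and $F_j=e_j$ turns the $G(b)$
into a basis of $U=U(\hn)$. Every weight-graded subspace of $\bU$ specializes to
a subspace of $U$ with the same graded dimension.

Let $D_i$ and $D_i'$ be adjoint to left and right multiplication by $F_i$. Their
kernels $K_i$ and $K_i'$ are subalgebras. We use the following facts from
\cite{K1}, \cite{K2}, \cite[Ch.~38]{L1}, \cite{L2}, \cite{Sa}; see \cite{Ki1}
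and \cite[\S2]{Ki2} for (B1)--(B5) in these conventions.
\begin{enumerate}
\item[(B1)] $F_i^n\bU$ and $\bU F_i^n$ are spanned by the $G(b)$ with
$\ve_i(b)\ge n$ and $\ve_i^*(b)\ge n$ respectively. The same holds at $q=1$.
\item[(B2)] The decompositions $\bU=\bigoplus_cF_i^cK_i=K_i'\oplus\bU F_i$ are
orthogonal. Lusztig's automorphism $T_i=T''_{i,1}$ maps $K_i'$ onto $K_i$ and
specializes to a lift of $s_i$. Both $T_i:K_i'\to K_i$ and
$F_i^c:K_i\to F_i^cK_i$ preserve the form up to a non-zero scalar on each weight
space.
\item[(B3)] The formula
$\rho_ib=\tilde f_i^{*\varphi_i(b)}\tilde e_i^{\ve_i(b)}b$ defines a bijection
from $\{\ve_i^*=0\}$ to $\{\ve_i=0\}$, and $T_iG^*(b)$ is a multiple of
$G^*(\rho_ib)$.
\item[(B4)] If $\ve_i(b)=0$, then
$$q_i^{c(c-1)/2}F_i^cG^*(b)\in G^*(\tilde f_i^cb)+\sum_{\ve_i(b')<c}q\Z[q]\,G^*(b').$$
\item[(B5)] The semilinear involution $\psi$ which inverts $q$ and fixes every
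$G^*(b)$ satisfies $\psi(xy)\in q^{\Z}\psi(y)\psi(x)$ for homogeneous $x,y$.
\item[(B6)] Let $B_i=\{(a)_i:a\in\Z\}$ be the crystal with $|(a)_i|=a\alpha_i$,
$\ve_i((a)_i)=a$ and $\ve_j=-\infty$ for $j\ne i$. The map
$\Psi_i(b)=\tilde e_i^{*\ve_i^*(b)}b\otimes(\ve_i^*(b))_i$ is a strict embedding
of $B(\infty)$ in $B(\infty)\otimes B_i$.
\end{enumerate}
Our tensor product rule is Kashiwara's:
$\ve_i(b_1\otimes b_2)=\max(\ve_i(b_1),\ve_i(b_2)+|b_1|(h_i))$, and
$\tilde e_i$ acts on $b_2$ exactly when $\ve_i(b_2)>\varphi_i(b_1)$.

\subsection{A lemma on $\lie{sl}_2[t]$}\label{sl2}
Put $y_p=f\otimes t^p$ and $Y=\sum_{p\ge0}y_pz^{p+1}$. The Lie algebra
$\lie a=\C y_0\oplus t\,\lie{sl}_2[t]$ is generated by $y_0$ and
$x=e\otimes t$. It acts on $R=\C[y_0,y_1,\dots]$, with $1$ killed by
$e\otimes t^n$ and $h\otimes t^n$ for $n\ge1$. The next lemma goes back to
\cite{CP}.

\begin{lem}
The $\lie a$--submodule of $R$ generated by $y_0^{m+1}$ is the ideal generated
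by the coefficients $[z^d]Y^a$ with $a\ge1$ and $d>m$.
\end{lem}

\begin{proof}
The element $x$ acts as $-\sum_{p,p'}y_{p+p'+1}\partial_p\partial_{p'}$, whence
$$x\,[z^d]Y^a=-a(d-a+1)[z^d]Y^{a-1}.$$
As $[z^d]Y^d=y_0^d$, the submodule contains the ideal. Next, $h\otimes t^n$ is
the derivation with
$Y\mapsto-2\bigl(z^{-n}Y-\sum_{p<n}y_pz^{p+1-n}\bigr)$, so it preserves the
ideal. Since $[x,y_p]=h\otimes t^{p+1}$, so does $x$.
\end{proof}

\section{The Kirillov--Reshetikhin modules and their polytopes}\label{mods}

\subsection{The KR--modules and their fusion products}\label{kr}
\begin{defn}[\cite{CM1}, \cite{CM2}]
For $i\in I$ and $m\in\Z_+$, the graded $\lie g[t]^\sigma$--module
$KR^\sigma(m\omega_i)$ is generated by a vector $v$ subject to
\begin{equation}\label{hw}
\lie n^+[t]^\sigma v=0,\qquad (t\lie h[t])^\sigma v=0,\qquad
hv=\lambda(h)v\quad(h\in\lie h_0),
\end{equation}
where $\lambda=m\omega_i$, and to $f_j^{\lambda(h_j)+1}v=y_{j,p}v=0$ for
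$j\in I$, $p\ge1$.
\end{defn}

We omit $\sigma$ when it is trivial. Take finite-dimensional cyclic graded
$\lie g[t]$--modules $V_a$ and pull them back along $t\mapsto t+z_a$, where the
$z_a^r$ are distinct and non-zero. Their tensor product is generated over
$\lie g[t]^\sigma$ by the product of the generators, and so is filtered by
degree. The associated graded module is the \emph{fusion product} \cite{FL},
\cite{KV}. By \cite{KV}, the fusion product of the single factor
$KR(m\omega_{i'})$, with $i'$ in the orbit $i$, is $KR^\sigma(m\omega_i)$ outside
type $A_{2n}^{(2)}$. A fusion product of modules $KR^\sigma(m\omega_i)$ means
that of the corresponding modules $KR(m\omega_{i'})$. Its dimension is therefore
the product of the numbers $\dim KR^\sigma(m\omega_i)$.

\subsection{The modules $M(\bl)$}
Let $\bl$ be a family of partitions $\ell_{j,1}\ge\dots\ge\ell_{j,n_j}\ge0$,
$j\in I$. Put $\ell_{j,>s}=\sum_{b>s}\ell_{j,b}$ and
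$\lambda=\sum_j\ell_{j,>0}\,\omega_j$.

\begin{defn}
Outside type $A_{2n}^{(2)}$, let $M(\bl)$ be generated by $v$ subject to
\eqref{hw} and
\begin{equation}\label{rel}
[z^d]Y_j(z)^av=0\qquad\text{for } j\in I,\ a\ge1,\
d>\textstyle\sum_b\min(a,\ell_{j,b}).
\end{equation}
\end{defn}

If $\bl$ has just one part, equal to $m$ and placed at $i$, then
$M(\bl)=KR^\sigma(m\omega_i)$. In type $A_{2n}^{(2)}$ we allow only such $\bl$,
and take this equality as the definition.

\subsection{Trails}\label{trails}
Define a linear form $\phi$ on the affine root lattice by $\phi(\delta)=1$ and
$\phi(\alpha_j)=r_jn_j$ for $j\in I$. Choose $i_1,i_2,\ldots\in I\cup\{0\}$
successively, for as long as possible, so that
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\quad\text{satisfies}\quad\phi(\beta_k)<0.$$
The result is a reduced word $(i_1,\dots,i_N)$, and $\beta_1,\dots,\beta_N$ are
all the positive roots on which $\phi$ is negative. These are the roots
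$-\alpha+s\delta$ with $\alpha>0$ and $1\le s<\phi(\alpha)$. We call $k$
\emph{marked, of type $(j,s)$,} if $\beta_k=-\alpha_j+sr_j\delta$. Each pair with
$j\in I$ and $1\le s<n_j$ occurs once.

The Langlands dual of $\hg$ has generators $e_j^\vee,f_j^\vee,h_j^\vee$ with
$[h_i^\vee,e_j^\vee]=\alpha_i(h_j)e_j^\vee$. Let $v_j$ be the highest weight
vector of its $j$-th fundamental module, $j\in I\cup\{0\}$. For $0\le k\le N$, a
\emph{$(k,j)$--trail} is a sequence $\mathbf d=(d_{k+1},\dots,d_N)$ in $\Z_+$
such that
$$(e_{i_{k+1}}^\vee)^{d_{k+1}}\cdots(e_{i_N}^\vee)^{d_N}\,
s_{i_N}\cdots s_{i_{k+1}}v_j\in\C^\times f_j^\vee v_j.$$
There are finitely many, for reasons of weight. Let $d_l^0$ be the coefficient of
$\alpha_j$ in $s_{i_{k+1}}\cdots s_{i_{l-1}}\alpha_{i_l}$. For $\bc\in\Z_+^N$
set
$$L_{k,j}(\bc)=\max\Bigl(\{0\}\cup\Bigl\{\sum_{l>k}(d_l^0-d_l)c_l:
\mathbf d\text{ a $(k,j)$--trail}\Bigr\}\Bigr).$$

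\subsection{The Main Theorem}\label{main}
Put
$$\wt(\bc)=\lambda+\sum_kc_k\bar\beta_k,\qquad \gr(\bc)=\sum_kc_k\deg\beta_k.$$
Let $\cA(\bl)$ consist of those $\bc\in\Z_+^N$ for which
\begin{align}
L_{0,j}(\bc)&\le\wt(\bc)(h_j)&&\text{for }j\in I,\label{A1}\\
\max\bigl(c_k,L_{k,i_k}(\bc)\bigr)&\le\ell_{j,>s}+\sum_{l>k}c_l\beta_l(h_j)
&&\text{for $k$ marked, of type }(j,s).\label{A2}
\end{align}
For fixed $(n_j)$ this is a finite system of homogeneous linear inequalities in
$(\bc,\bl)$. It defines a polytope in $\bc$, since $\wt(\bc)$ must be dominant
and every $\bar\beta_k$ is negative.

\begin{thm}
\begin{enumerate}
\item[(i)] In every type,
$$\ch_tM(\bl)=\sum_{\bc\in\cA(\bl)}t^{\gr(\bc)}\ch V(\wt(\bc)).$$
For $KR^\sigma(m\omega_i)$ no index is marked, and the sum runs over the lattice
points in the $m$-th dilate of a fixed rational polytope, given by \eqref{A1}.
\item[(ii)] Outside type $A_{2n}^{(2)}$, the fusion product of the modules
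$KR^\sigma(\ell_{j,b}\,\omega_j)$, $j\in I$, $1\le b\le n_j$, is isomorphic to
$M(\bl)$ for every choice of parameters. Its graded character is thus given by
{\rm(i)}.
\end{enumerate}
\end{thm}

For trivial $\sigma$, the isomorphism in (ii) is \cite[Theorem B]{N}. Convexity
has the following consequence, in which partitions are added part by part.

\begin{cor}
If $m_{\mu,n}(M(\bl))$ and $m_{\mu',n'}(M(\bl'))$ are non-zero and $M(\bl+\bl')$
is defined, then
$$m_{\mu+\mu',n+n'}(M(\bl+\bl'))\ge m_{\mu,n}(M(\bl))+m_{\mu',n'}(M(\bl'))-1.$$
\end{cor}

\begin{proof}
Add zero parts so that $\bl$ and $\bl'$ have the same $n_j$. Then
$\cA(\bl)+\cA(\bl')\subset\cA(\bl+\bl')$. Finite non-empty subsets of $\Z^N$
satisfy $\#(A+A')\ge\#A+\#A'-1$.
\end{proof}

\subsection{Closed formulas for $E_7$ and $E_8$}\label{closed}
We list triples $(b_k,g_k,\nu_k)$ by giving the pairs $(g_k,\nu_k)$ for each
value of $b_k$. For $E_8$ and $i=2$ there are seventeen:
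$$\begin{array}{c|l}
b=1&(0,\omega_2),\ (1,\omega_7),\ (1,\omega_1),\ (2,\omega_1),\ (2,\omega_8),\ (3,\omega_8),\ (4,0)\\
b=2&(2,\omega_5),\ (3,\omega_3),\ (3,\omega_3),\ (3,\omega_6),\ (4,\omega_6),\ (4,\omega_2),\ (5,\omega_7)\\
b=3&(4,\omega_4),\ (5,\omega_4),\ (6,\omega_5).
\end{array}$$
For $E_7$ and $i=5$ there are fifteen:
$$\begin{array}{c|l}
b=1&(0,\omega_5),\ (1,\omega_1+\omega_7)^*,\ (1,\omega_2),\ (2,\omega_2),\ (2,\omega_7),\ (3,\omega_7)\\
b=2&(2,\omega_3+\omega_6)^\dagger,\ (3,\omega_4),\ (3,\omega_4),\ (3,\omega_1+\omega_6),\
(4,\omega_1+\omega_6),\ (4,\omega_3),\ (5,\omega_6)^*\\
b=3&(5,\omega_3+\omega_5),\ (6,\omega_1+\omega_5)^\dagger.
\end{array}$$

\begin{thm}
In these two cases
$$\ch_tKR(m\omega_i)=\sum_{\mathbf x}t^{\sum_kg_kx_k}\ch V\Bigl(\sum_kx_k\nu_k\Bigr).$$
The sum is over the tuples of non-negative integers with $\sum_kb_kx_k=m$. For
$E_7$ one also requires that at most one of the two entries labelled $*$, and at
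most one of the two labelled $\dagger$, be non-zero.
\end{thm}

\subsection{The connection with the formulas of \cite{CM2}}
Let $\lie g_0$ be of type $G_2$, with $\alpha_1$ short. For $KR(m\omega_2)$ and
$KR^\sigma(m\omega_1)$ we have $N=1$, and \eqref{A1} says $c_1\le m$.

For $KR(m\omega_1)$ the word is $(0,2,1,2,0)$. Writing $x_+=\max(x,0)$, one finds
$$L_{0,1}=c_3+3(c_4-c_2)_+,\qquad L_{0,2}=c_2+(c_5-c_1)_+,$$
$$\wt(\bc)=(m-3c_2-c_3-3c_5)\omega_1+(c_2+c_5-c_1-c_4)\omega_2.$$
So \eqref{A1} reads $c_4=0$, $c_1\le c_5$, $3c_2+2c_3+3c_5\le m$. The map
$\bc\mapsto(c_3,c_1+c_2,c_5-c_1,c_1)$ is a bijection onto the set $\cA_1$ of
\cite{CM2}, and it preserves weight and grade.

For $KR^\sigma(m\omega_2)$ in type $D_4^{(3)}$ the word is $(0,1,2,1,0)$, and
\eqref{A1} reads $c_4=0$, $c_1\le c_5$, $c_2+2c_3+c_5\le m$. The corresponding
bijection onto $\cA_2^\sigma$ is $\bc\mapsto(c_2+c_3,c_5-c_1,c_3,c_1)$.

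\section{The inequalities}\label{ineq}

\subsection{}\label{eps}
For $\bc\in\Z_+^N$ define elements of $B(\infty)$ by
$$b^{(N)}=u_\infty,\qquad b^{(k-1)}=\tilde f_{i_k}^{c_k}\rho_{i_k}b^{(k)}.$$
This makes sense, and $b^{(k)}=b^{(k)}(\bc)$ is the element with Lusztig datum
$(c_{k+1},\dots,c_N)$ for the word $(i_{k+1},\dots,i_N)$ \cite{Sa}. The map
$\bc\mapsto b^{(0)}$ is injective. With $w_k=s_{i_1}\cdots s_{i_k}$ we have
$w_k|b^{(k)}|=\sum_{l>k}c_l\beta_l$. This section identifies the functions in
\eqref{A1} and \eqref{A2}.

\begin{prop}
We have $\ve_j(b^{(k)})=L_{k,j}(\bc)$ for all $j$ and $k$. If $k$ is marked, of
type $(j,s)$, then \eqref{A2} is equivalent to
$\ve^*_{i_k}(b^{(k-1)})\le\ell_{j,>s}$.
\end{prop}

\subsection{An insertion rule}\label{ins}
\begin{lem}
Applying $\Psi_{i_{k+1}},\dots,\Psi_{i_N}$ in turn to the first tensor factor
sends $b^{(k)}$ to an element
$u_\infty\otimes(a_N)_{i_N}\otimes\dots\otimes(a_{k+1})_{i_{k+1}}$. The sequence
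for $b^{(k-1)}$ is obtained from this one as follows. Put $i=i_k$ and $c=c_k$.
For $l=N,\dots,k+1$ make the replacement
\begin{equation}\label{rule}
(a_l,c)\mapsto\begin{cases}
\bigl(\min(a_l,c),\ c-a_l-\min(a_l,c)\bigr)&\text{if }i_l=i,\\
\bigl(a_l,\ c-a_l\alpha_{i_l}(h_i)\bigr)&\text{if }i_l\ne i.
\end{cases}
\end{equation}
The final value of $c$ is
$a_k=\ve_i^*(b^{(k-1)})=\max(c_k,\ve_i(b^{(k)}))-|b^{(k)}|(h_i)$.
\end{lem}

\begin{proof}
For a crystal element $b$ and $c\in\Z$ put
$$\Theta(b,c)=\bigl(\tilde e_i^{\,\max(0,\ve_i(b)-c)}b,\ \max(c,\ve_i(b))-|b|(h_i)\bigr).$$
If $\Theta(b_1,c)=(b_1',c')$ and $\Theta(b_2,c')=(b_2',c'')$, then
$\Theta(b_1\otimes b_2,c)=(b_1'\otimes b_2',c'')$. Indeed, in lowering
$\ve_i(b_1\otimes b_2)$ to at most $c$, the operator $\tilde e_i$ acts on $b_2$
until
$$\ve_i(b_2)\le\max\bigl(\varphi_i(b_1),\,c-|b_1|(h_i)\bigr)=c',$$
and then on $b_1$ until $\ve_i(b_1)\le c$. The value of $c''$ follows from the
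formula for $\ve_i(b_1\otimes b_2)$. On $(a_l)_{i_l}$ the map $\Theta$ is
\eqref{rule}, and it fixes $(u_\infty,c)$ for $c\ge0$.

It is therefore enough to show that $\Psi_i(\tilde f_i^c\rho_ib)=b'\otimes(c')_i$
whenever $\ve_i^*(b)=0$, $c\ge0$ and $\Theta(b,c)=(b',c')$. By (B3) and (B6),
$\Psi_i(\rho_ib)=\tilde e_i^{\ve_i(b)}b\otimes(\varphi_i(b))_i$. The first
$\ve_i(b)$ applications of $\tilde f_i$ act on the left factor, and all later
ones on the right. This gives the claim.
\end{proof}

By the tensor product rule,
\begin{equation}\label{epsa}
\ve_j(b^{(k)})=\max\Bigl(\{0\}\cup\Bigl\{a_l+\sum_{p>l}a_p\alpha_{i_p}(h_j):
l>k,\ i_l=j\Bigr\}\Bigr).
\end{equation}

\subsection{Proof of Proposition \ref{eps}}
Call a real Laurent series in a variable $\eta$ positive if its lowest
coefficient is positive. On positive series, the order in $\eta$ turns products
into sums and sums into minima. On integrable modules for the dual algebra, with
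scalars extended to $\C((\eta))$, consider the operators
$$x_i(\theta)=\exp(\theta e_i^\vee),\qquad z_i(u)=\exp(u^{-1}f_i^\vee)\,u^{h_i^\vee}.$$
Lift $s_i$ to the matrix
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of the $i$-th
$SL_2$. Multiplication of $2\times2$ matrices gives the first two of the
identities below, and the third follows from $[e_i^\vee,f_j^\vee]=0$:
\begin{align}
x_i(\theta)s_i&=z_i(\theta)x_i(-\theta^{-1}),\label{g1}\\
x_i(\theta)z_i(u)&=z_i(u+\theta)\,x_i\bigl(\theta u^{-1}(u+\theta)^{-1}\bigr),\label{g2}\\
x_i(\theta)z_j(u)&=z_j(u)\,x_i\bigl(\theta u^{-\alpha_j(h_i)}\bigr)\qquad(j\ne i).\label{g3}
\end{align}
Taking orders in \eqref{g2} and \eqref{g3} gives \eqref{rule}.

Let $\theta_l=\gamma_l\eta^{c_l}$, where the $\gamma_l$ are positive real
numbers, algebraically independent over the rationals. Put
$$g_k=x_{i_{k+1}}(\theta_{k+1})\cdots x_{i_N}(\theta_N)\,s_{i_N}\cdots s_{i_{k+1}}.$$
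We claim that $g_k=z_{i_N}(u_N)\cdots z_{i_{k+1}}(u_{k+1})\,n$. Here the $u_l$
are positive, their orders are the numbers $a_l$ attached to $b^{(k)}$, and $n$
is a product of elements of the root subgroups for the positive roots
$s_{i_{k+1}}\cdots s_{i_{l-1}}\alpha_{i_l}^\vee$, $l>k$.

The claim is trivial for $k=N$. In $g_{k-1}=x_{i_k}(\theta_k)g_ks_{i_k}$, move
$s_{i_k}$ to the left of $n$ by conjugation. Then move $x_{i_k}(\theta_k)$ to the
right by \eqref{g2} and \eqref{g3}, and apply \eqref{g1}. Lemma \ref{ins} now
gives the claim for $k-1$.

Let $A$ and $B$ be the coefficients of $v_j$ and $f_j^\vee v_j$ in $g_kv_j$. As
$nv_j=v_j$, we get
$$A=\prod_{i_l=j}u_l,\qquad
\frac BA=\sum_{i_l=j}u_l^{-1}\prod_{p>l}u_p^{-\alpha_{i_p}(h_j)}.$$
By \eqref{epsa}, $\ve_j(b^{(k)})=\max(0,\ord A-\ord B)$, with $\ord0=\infty$. Now
$\ord A=\sum_{i_l=j}a_l$ is the coefficient of $\alpha_j$ in $|b^{(k)}|$, which
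is $\sum_ld_l^0c_l$. By the definition of $g_k$, the series $B$ is a combination,
with non-zero rational coefficients, of the monomials $\prod_l\theta_l^{d_l}$
indexed by the $(k,j)$--trails. The choice of the $\gamma_l$ prevents
cancellation, so $\ord B=\min_{\mathbf d}\sum_ld_lc_l$. This proves the first
assertion.

If $k$ is marked, of type $(j,s)$, then $w_k\alpha_{i_k}=\alpha_j-sr_j\delta$.
Hence $w_kh_{i_k}$ equals $h_j$ modulo the centre, and
$|b^{(k)}|(h_{i_k})=\sum_{l>k}c_l\beta_l(h_j)$. The second assertion follows from
the last formula of Lemma \ref{ins}.\qed

\section{The multiplicities}\label{mult}

\subsection{}\label{basis}
We prove part (i) of Theorem \ref{main} in the following sharper form.

\begin{prop}
There is a left ideal $J$ of $U$ such that
$\Hom_{\lie g_0}(M(\bl)[n],V(\mu))$ is dual to the subspace of weight
$\mu-\lambda+n\delta$ in
$$U\Big/\Bigl(J+\sum_{j\in I}e_j^{\mu(h_j)+1}U\Bigr).$$
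The pairing of a homomorphism $\pi$ with $u\in U$ is the coefficient of the
highest weight vector in $\pi(uv)$. The $G(b^{(0)}(\bc))$ with $\bc\in\cA(\bl)$,
$\wt(\bc)=\mu$ and $\gr(\bc)=n$ form a basis of this subspace.
\end{prop}

\subsection{Reflection of left ideals}\label{refl}
Call $S\subset B(\infty)$ \emph{closed} if the $G(b)$, $b\notin S$, span a left
ideal of $\bU$. Write $J(S)\subset U$ for the specialization of this ideal. By
(B1), $S\cap\{\ve_i^*\le m\}$ is again closed, with ideal $J(S)+Ue_i^{m+1}$. In
particular, $\ve_i^*$ vanishes on $S$ if $e_i\in J(S)$.

\begin{lem}
Suppose that $S$ is closed and $e_i\in J(S)$. Then
$S^i=\{\tilde f_i^c\rho_ib:b\in S,\ c\ge0\}$ is closed, and
$$J(S^i)=\C[e_i]\cdot s_i\bigl(J(S)\cap U(\hn\cap s_i\hn)\bigr).$$
\end{lem}

\begin{proof}
Let $\mathbf J\subset\bU$ be the ideal of $S$. It equals
$(\mathbf J\cap K_i')\oplus\bU F_i$. Its orthogonal complement $X\subset K_i'$ is
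spanned by the $G^*(b)$, $b\in S$, and is stable under $D_i$. Since
$T_i(\mathbf J\cap K_i')$ is a left ideal of $K_i$, (B2) shows that
$$\mathbf J^i=\bigoplus_cF_i^cT_i(\mathbf J\cap K_i')$$
is a left ideal of $\bU$, with orthogonal complement
$X^i=\bigoplus_cF_i^cT_i(X)$.

We first show that $X^i$ is stable under $\psi$. For homogeneous $x\in X$ we have
$[E_i,x]=-k_i^{-1}D_i(x)/(q_i-q_i^{-1})$. Applying $T_i$, with
$T_i(E_i)=-F_ik_i$ and $T_i(k_i)=k_i^{-1}$, gives
$$T_i(x)F_i\in\C(q)\,F_iT_i(x)+\C(q)\,T_i(D_ix).$$
Thus $X^iF_i\subset X^i$. By (B3) the space $T_i(X)$ is $\psi$--stable, so (B5)
gives $\psi(X^i)=\sum_cT_i(X)F_i^c\subset X^i$.

By (B3) and (B4), $X^i$ has a basis $x_b$, $b\in S^i$, with
$$x_b\in G^*(b)+\sum_{\ve_i(b')<\ve_i(b)}q\Z[q]\,G^*(b').$$
In particular, every non-zero element of $X^i$ involves some $G^*(b)$ with
$b\in S^i$. We prove by induction on $\ve_i(b)$ that $G^*(b)\in X^i$ for
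$b\in S^i$. Removing from $x_b$ the lower terms indexed by $S^i$ leaves an element
$$y=G^*(b)+\sum_{b'\notin S^i}p_{b'}(q)G^*(b')\in X^i,\qquad p_{b'}\in q\Z[q].$$
Then $y-\psi(y)$ lies in $X^i$ and involves no index from $S^i$, so it is zero.
Hence $p_{b'}(q)=p_{b'}(q^{-1})$, which forces $p_{b'}=0$. It follows that
$\mathbf J^i$ is spanned by the $G(b)$, $b\notin S^i$.

Finally, $D_i'$ specializes to the derivation $e_j\mapsto\delta_{ij}$ of $U$,
whose kernel is $U(\hn\cap s_i\hn)$. So $\mathbf J\cap K_i'$ specializes into
$J(S)\cap U(\hn\cap s_i\hn)$. It specializes onto this space, because both have
the graded dimension of $J(S)/Ue_i$. By (B2), $J(S^i)$ then contains the right
side of the stated formula, and again the graded dimensions agree.
\end{proof}

\subsection{The ideal of $M(\bl)$}\label{ideal}
Let $S_k$ be the set of all $b^{(k)}(\bc)$ such that \eqref{A2} holds at every
marked index greater than $k$.

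\begin{lem}
The set $S_0$ is closed. The left ideal $J=J(S_0)$ is generated by
\begin{enumerate}
\item[(a)] $\lie n^+[t]^\sigma$ and $(t\lie h[t])^\sigma$;
\item[(b)] the root spaces for the roots $-\alpha+s\delta$ with $\alpha>0$ and
$s\ge\max(1,\phi(\alpha))$;
\item[(c)] the elements $[z^d]Y_{j,s}^a$ with $j\in I$, $1\le s<n_j$, $a\ge1$ and
$d>\ell_{j,>s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\hn_k=w_k\hn=\lie u_k\oplus\lie u_k'$, where $\lie u_k$ is the sum of the
root spaces with $\bar\beta<0$ and $\lie u_k'$ is the sum of the others. Both are
subalgebras. The space in (a) is $\lie u_0'$ and the one in (b) is $\lie u_N$.
If $X_{\pm k}$ are root vectors for $\pm\beta_k$, then
$$\lie u_{k-1}=\C X_k\oplus\lie u_k,\qquad
\lie u_k'=\C X_{-k}\oplus\lie u_{k-1}',\qquad
\hn_{k-1}\cap\hn_k=\lie u_k\oplus\lie u_{k-1}'.$$
Let $I_k$ be the left ideal of $U(\lie u_k)$ generated by $\lie u_N$ and those
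elements (c) which belong to marked indices greater than $k$. We show by
descending induction that $S_k$ is closed and
\begin{equation}\label{ind}
w_kJ(S_k)=U(\hn_k)\lie u_k'\oplus I_k.
\end{equation}
For $k=N$ both sides are the augmentation ideal.

Assume \eqref{ind} and put $i=i_k$. As $X_{-k}\in\lie u_k'$, we have
$e_i\in J(S_k)$. By the PBW theorem, the intersection of \eqref{ind} with
$U(\hn_{k-1}\cap\hn_k)$ is $U(\hn_{k-1}\cap\hn_k)\lie u_{k-1}'\oplus I_k$. Lemma
\ref{refl} shows that $S_k^i$ is closed and
$$w_{k-1}J(S_k^i)=U(\hn_{k-1})\lie u_{k-1}'\oplus U(\lie u_{k-1})I_k.$$
If $k$ is not marked, then $S_{k-1}=S_k^i$ and the step is complete.

Let $k$ be marked, of type $(j,s)$, and put $m=\ell_{j,>s}$. By Proposition
\ref{eps}, $S_{k-1}=S_k^i\cap\{\ve_i^*\le m\}$. This set is closed, and the ideal
acquires the generator $y_{j,s}^{m+1}$. We must find the submodule which this
element generates in
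$$U(\hn_{k-1})/U(\hn_{k-1})\lie u_{k-1}'\cong U(\lie u_{k-1}).$$
Since $\beta_k$ is a simple root of $\hn_{k-1}$, the roots of $\hn_{k-1}$ with
$\bar\beta=\mp\alpha_j$ are $\beta_k+pr_j\delta$ for $p\ge0$ and
$-\beta_k+pr_j\delta$ for $p\ge1$. Their root vectors generate a copy of the
algebra $\lie a$ of \S\ref{sl2}, with $y_p=y_{j,s+p}$.

Modulo $\lie a$, the algebra $\lie u_{k-1}'$ is spanned by imaginary root vectors
commuting with all $y_p$, and by root vectors with $\bar\beta$ positive and not a
multiple of $\alpha_j$. Both kinds annihilate $R\subset U(\lie u_{k-1})$, the
second for reasons of weight. By Lemma \ref{sl2}, the submodule is the left ideal
of $U(\lie u_{k-1})$ generated by the $[z^d]Y_{j,s}^a$ with $d>m$. This proves
\eqref{ind} for $k-1$.
\end{proof}

\subsection{}\label{pres}
\begin{lem}
The module $M(\bl)$ is defined by the relations
$$Jv=0,\qquad hv=\lambda(h)v\quad(h\in\lie h_0),\qquad
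f_j^{\lambda(h_j)+1}v=0\quad(j\in I).$$
\end{lem}

\begin{proof}
Both sets of relations include \eqref{hw} and imply $f_j^{\lambda(h_j)+1}v=0$,
so we assume these throughout. The translation
$\beta\mapsto\beta-\phi(\bar\beta)\delta$ belongs to the extended affine Weyl
group, so it is induced by an automorphism of $\hg$. Apply this automorphism to
the generators of $\lie n^-[t]^\sigma$ in \S\ref{cur}. We find that the $y_{j,p}$
with $p\ge n_j$ generate the sum of the root spaces for $-\alpha+s\delta$,
$s\ge\phi(\alpha)$. Hence the elements (b) kill $v$ if and only if $y_{j,p}v=0$
for all $j$ and all $p\ge n_j$. This proves the lemma for $KR^\sigma(m\omega_i)$,
in every type.

In general, let $(\mathrm R_{j,s})$ be the condition that $Y_{j,s}^av$ has degree
at most $\ell_{j,>s}$ in $z$ for every $a$. For $s=0$ it holds by Lemma
\ref{sl2}. For $0<s<n_j$ it corresponds to (c), and for $s=n_j$ it says that
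$y_{j,p}v=0$ for $p\ge n_j$. So the relations of the lemma amount to
$(\mathrm R_{j,s})$ for all $j$ and $0\le s\le n_j$.

We finish as in \cite{CV}. The $y_{j,p}$ commute, and $Y_j-z^sY_{j,s}$ has degree
at most $s$. By the binomial theorem, $(\mathrm R_{j,s})$ holds if and only if
$Y_j^av$ has degree at most $as+\ell_{j,>s}$ for every $a$. Since
$\min_s(as+\ell_{j,>s})=\sum_b\min(a,\ell_{j,b})$, we obtain \eqref{rel}.
\end{proof}

\subsection{Proof of Proposition \ref{basis}}
The argument follows \cite{PRV}. Let $\lie b_0=\lie h_0\oplus\lie n_0^+$ and
$E=(U/J)\otimes\C_\lambda$. Let $\widetilde M$ be the $\lie g[t]^\sigma$--module
induced from the $(\lie h_0\oplus\hn)$--module $E$. As a $\lie g_0$--module it is
$U(\lie g_0)\otimes_{U(\lie b_0)}E$. By Lemma \ref{pres}, $M(\bl)$ is its
quotient by the submodule generated by the vectors $f_j^{\lambda(h_j)+1}v$.

Every $\lie g_0$--map $\pi:\widetilde M\to V(\mu)$ kills this submodule. To see
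this, let $A$ be a finite-dimensional subspace of $U(\lie g[t]^\sigma)$ stable
under the adjoint action of $\lie g_0$. Then $w\mapsto(x\mapsto\pi(xw))$ is a
$\lie g_0$--map from $\widetilde M$ to the finite-dimensional module
$\Hom(A,V(\mu))$. It therefore kills $f_j^{\lambda(h_j)+1}v$, and such subspaces
$A$ exhaust $U(\lie g[t]^\sigma)$. Consequently
$$\Hom_{\lie g_0}(M(\bl)[n],V(\mu))=\Hom_{\lie b_0}(E[n],V(\mu))
=\Hom_{\lie b_0}(V(\mu)^*,E[n]^*).$$
The $\lie b_0$--module $V(\mu)^*$ is generated by a vector of weight $-\mu$,
whose annihilator in $U(\lie n_0^+)$ is generated by the $e_j^{\mu(h_j)+1}$. This
gives the duality.

By (B1) and Lemma \ref{ideal}, the quotient in the proposition has a basis
consisting of the $G(b)$ with $b\in S_0$ and $\ve_j(b)\le\mu(h_j)$ for $j\in I$.
We have $|b^{(0)}(\bc)|=\wt(\bc)-\lambda+\gr(\bc)\delta$, so Proposition
\ref{eps} identifies this basis with the stated one.\qed

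\section{Fusion products}\label{fusion}

We now deduce the twisted case of Theorem \ref{main}(ii) from part (i) and Naoi's
theorem. Type $A_{2n}^{(2)}$ is excluded throughout.

\subsection{}\label{quot}
\begin{lem}
Consider a fusion product of modules $KR^\sigma(m\omega_i)$ or, when $\sigma$ is
trivial, of modules $M(\bl')$ having at most one part at each node. It is a
quotient of $M(\bl)$, where $\bl$ collects the parts of all the factors.
\end{lem}

\begin{proof}
The relations \eqref{hw} are clear. Fix $j$, let $v$ be the product of the
generators, and let $\mathsf f_b$ be the action of $y_{j,0}$ on the factor with
part $\ell_{j,b}$. Then $\mathsf f_b^{\ell_{j,b}+1}v=0$. On
$\C[\mathsf f_1,\mathsf f_2,\dots]v$ the series $Y_j$ acts as
$\sum_bz\mathsf f_b/(1-\zeta_bz)$, for certain scalars $\zeta_b$. Therefore
$$\prod_b(1-\zeta_bz)^{\min(a,\ell_{j,b})}\,Y_j^av$$
is a polynomial of degree at most $\sum_b\min(a,\ell_{j,b})$. Each higher
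coefficient of $Y_j^av$ is thus a combination of earlier ones, and it vanishes in
the associated graded module.
\end{proof}

\subsection{Folding the polytope}\label{fold}
Let $r>1$. According as $\lie g$ is of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or (for
$r=3$) $D_4$, let $\tilde{\lie g}$ be of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or
$D_4$. Let $\tau$ be a diagram automorphism of $\tilde{\lie g}$ of order $r$,
acting on $\tilde{\lie g}[t]$ with $t$ fixed.

The nodes $j$ of $\hg$ correspond to the $\tau$--orbits $O_j$ in the untwisted
affine diagram of $\tilde{\lie g}$. No orbit contains an edge, and $\#O_j=r_j$
for $j\in I$. Comparing Cartan matrices, we may identify
$$\alpha_j=\sum_{j'\in O_j}\tilde\alpha_{j'},\qquad
s_j=\prod_{j'\in O_j}\tilde s_{j'},\qquad\delta=\tilde\delta.$$
A weight $\mu$ of $\lie g_0$ corresponds to the $\tau$--fixed weight $\tilde\mu$
with $\tilde\mu(\tilde h_{j'})=\mu(h_j)$ for $j'\in O_j$. Jantzen's formula
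\cite{J} gives $\tr(\tau,V(\tilde\mu))=\dim V(\mu)$, where $\tau$ fixes the
highest weight vector.

Let $\tilde\bl$ carry the $j$-th partition of $\bl$ at every node of $O_j$. Then
$\tau$ acts on the $\tilde{\lie g}[t]$--module $M(\tilde\bl)$, fixing its
generator.

\begin{lem}
We have $\dim M(\bl)=\tr(\tau,M(\tilde\bl))$.
\end{lem}

\begin{proof}
Replace each letter $i_k$ by the block of letters $O_{i_k}$. The roots attached
to the $k$-th block form a $\tau$--orbit with sum $\beta_k$, and the form
$\tilde\phi$ of $\tilde\bl$ restricts to $\phi$. So the new word is one of those
allowed for $\tilde\bl$ in \S\ref{trails}. Its $k$-th block consists of marked
indices, of types $(j',s)$ with $j'\in O_j$, exactly when $k$ is marked of type
$(j,s)$.

The automorphism $\tau$ permutes the canonical basis. The letters of a block
commute, so $\tau$ acts on Lusztig data by permuting the entries within each
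block. The fixed data $\tilde\bc$ are those constant on blocks, and they
correspond to the elements $\bc\in\Z_+^N$.

For such data, induction using \eqref{rule} shows that after each whole block has
been inserted, the numbers $a_l$ for $\tilde\bc$ are constant on blocks and equal
to those for $\bc$. Indeed, the letters of the block being inserted do not
interact, and
$\sum_{j'\in O_j}\tilde\alpha_{j'}(\tilde h_{i'})=\alpha_j(h_i)$ for $i'\in O_i$.
By Lemma \ref{ins}, \eqref{epsa} and Proposition \ref{eps}, we have
$\tilde\bc\in\cA(\tilde\bl)$ if and only if $\bc\in\cA(\bl)$.

The pairing in Proposition \ref{basis} is $\tau$--invariant. Hence the trace of
$\tau$ on the multiplicity space of $V(\tilde\mu)$ is the multiplicity of
$V(\mu)$ in $M(\bl)$. Isotypical components not fixed by $\tau$ contribute
nothing to the trace, so Jantzen's formula completes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
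Split $\bl$ into families $\bl^1,\dots,\bl^p$ with one part each. By Lemma
\ref{quot}, $M(\tilde\bl)$ maps onto a fusion product of the modules
$M(\tilde\bl^a)$. By \cite[Theorem B]{N}, the dimensions of the two sides are the
same product of dimensions of Kirillov--Reshetikhin modules. The map is thus an
isomorphism.

It commutes with $\tau$, which acts diagonally on the tensor product and
preserves its filtration. So
$\tr(\tau,M(\tilde\bl))=\prod_a\tr(\tau,M(\tilde\bl^a))$, and Lemma \ref{fold}
gives $\dim M(\bl)=\prod_a\dim M(\bl^a)$. By \S\ref{kr} this is the dimension of
the twisted fusion product, which is a quotient of $M(\bl)$ by Lemma
\ref{quot}.\qed

\section{The cases of $E_7$ and $E_8$}\label{exc}

\subsection{}\label{red}
We prove Theorem \ref{closed} by computing the space in Proposition \ref{basis}
directly. Grade $\lie g=\bigoplus_{k=-3}^3\lie g(k)$ by the coefficient of
$\alpha_i$. By Lemma \ref{ideal}, $U/J=S(\lie m)$ for the abelian subalgebra
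$$\lie m=\lie g(-2)t\oplus\lie g(-3)t\oplus\lie g(-3)t^2.$$
Write $y=at+pt+p't^2\in\lie m$, and identify the graded dual of $U/J$ with
$\C[\lie m]$ by evaluation on $\exp y$. For $j\ne i$ the element $e_j$ acts by
the adjoint action. In $U/J$ we have
$$e_i\exp y=\exp y\,\bigl(e_i+[e_i,y]+\tfrac12[[e_i,y],y]\bigr)
=\exp y\,\bigl([e_i,p]t+\tfrac12[[e_i,a],a]t^2\bigr).$$
So the transpose of $e_i$ is the derivation $\partial$ of $\C[\lie m]$ given by
$$\partial p=0,\qquad\partial a=[e_i,p],\qquad\partial p'=\tfrac12[[e_i,a],a].$$

For $j\ne i$, a function of $h_j$--weight $-\mu(h_j)$ is killed by
$e_j^{\mu(h_j)+1}$ if and only if it is killed by $f_j$. Let $\mathcal R$ be the
ring of functions killed by all $f_j$, $j\ne i$. Suppose that $\mathcal R$ has a
homogeneous basis with a function $\ve$ on it such that, for each $e$, the kernel
of $\partial^{e+1}$ is spanned by the basis elements with $\ve\le e$.

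By Proposition \ref{basis}, a basis element dual to the weight $\nu-n\omega_i$,
where $\nu(h_i)=0$, contributes $V(\nu+(m-n)\omega_i)$ exactly when
$m\ge n+\ve$. Let it have degrees $d,d',d''$ in $a,p,p'$. Then $n$ is determined
by the condition that $\alpha_i$ have coefficient $-2d-3d'-3d''$ in
$\nu-n\omega_i$. We attach to the element the triple
\begin{equation}\label{triple}
(n+\ve,\ d+d'+2d'',\ \nu+\ve\omega_i).
\end{equation}
The triple $(1,0,\omega_i)$ accounts for the difference $m-n-\ve$.

In both cases $\lie g(-3)=V^*$, where $V$ is the vector representation of a
simple factor of $\lie g(0)$. By Pieri's rule, the multigraded Hilbert series of
$\mathcal R$ counts triples of dominant $GL(V)$--weights with
\begin{equation}\label{pieri}
\kappa_k\ge\kappa_k'\ge\kappa_{k+1},\qquad\kappa_k'\ge\kappa_k''\ge\kappa_{k+1}',
\end{equation}
where $\kappa$ labels a summand of the multiplicity-free module $S(\lie g(-2))$.
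The brackets used below are non-zero, and by Pieri's rule again they are
determined up to scalars by equivariance.

\subsection{The case of $E_8$}
Here $V=\C^8$, and $\Lambda^kV$ has highest weight
$\omega_8,\omega_7,\omega_6,\omega_5,\omega_4,\omega_3,\omega_1$ for
$k=1,\dots,7$. The coefficients of $\alpha_2$ in $\omega_1,\dots,\omega_8$ are
$5,8,10,15,12,9,6,3$. We have $\lie g(1)=\Lambda^3V$, $\lie g(-2)=\Lambda^2V$ and
$e_2=v_6v_7v_8$, products being exterior products. For $\xi\in\Lambda^kV$ let
$\tc\xi$ be the coefficient of $v_1\cdots v_k$. Up to non-zero scalars,
$$\partial a=\iota_p(v_6v_7v_8),\qquad(\partial p')(x)=\tc{x\,v_6v_7v_8\,a^2}.$$
Put $u=\iota_pa$ and $u'=\iota_{p'}a$. The following sixteen functions lie in
$\mathcal R$:
\begin{gather*}
p'(u),\ \tc u,\ \tc{u'},\ \tc a,\quad
\tc{uu'},\ \tc{ua},\ \tc{u'a},\ \tc{a^2},\quad
\tc{uu'a},\ \tc{ua^2},\ \tc{u'a^2},\ \tc{a^3},\\
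\tc{a^4},\quad p_7p_8'-p_8p_7',\ p_8,\ p_8'.
\end{gather*}
They are algebraically independent. Indeed, restrict them to
$a=\sum_{k=1}^4x_kv_{2k-1}v_{2k}$ and $p_1=p_3=p_5=p_7=0$. One recovers
rationally first the $x_k$, then the $p_{2k}$ and $p'_{2k}$, and then
$p_1',p_3',p_7',p_5'$.

In \eqref{pieri}, $\kappa$ is a partition with $\kappa_{2k-1}=\kappa_{2k}$. The
triples are therefore the chains
$\kappa_1'\ge\kappa_1''\ge\dots\ge\kappa_8'\ge\kappa_8''$ with $\kappa_7'\ge0$.
These form a free monoid. Its generators have $1$ in the first $1,\dots,12$ or
all $16$ places, or $-1$ in the last $3$, $2$ or $1$ places, and zeros elsewhere.
In this order they have the multidegrees of our sixteen functions. So
$\mathcal R$ is the polynomial ring on those functions.

Let $V'$ be the span of $v_6,v_7,v_8$. Then $\partial a\in\Lambda^2V'$,
$\partial u=0$, and $\partial p'$ vanishes on $V'$. Moreover $\partial p'$ lies
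in the kernel of the image of $a$ in $\Lambda^2(V/V')$, so $\partial u'\in V'$.
It follows that $\partial$ kills all the generators except $p'(u)$ and
$\tc{a^4}$. It sends each of these two to a non-zero multiple of $\tc{ua^2}$; for
the second, expand $\iota_p(v_6v_7v_8a^3)=0$.

These two generators have the same $\lie h_0$--weight and the same grade. We may
thus replace $p'(u)$ by a combination of the two which is killed by $\partial$.
The monomials in the new generators form a basis as in \S\ref{red}, with $\ve$
the exponent of $\tc{a^4}$. The triples \eqref{triple} of the generators,
together with $(1,0,\omega_2)$, are those in \S\ref{closed}.

\subsection{The case of $E_7$}
Here $V=\C^5$, and $\Lambda^kV$ has highest weight
$\omega_1,\omega_3,\omega_4,\omega_2$ for $k=1,\dots,4$. Let $W=\C^3$ be the
module for the other simple factor such that $W$ and $\Lambda^2W$ have highest
weights $\omega_7$ and $\omega_6$. The coefficients of $\alpha_5$ in
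$\omega_1,\dots,\omega_7$ are $3,\frac92,6,9,\frac{15}2,5,\frac52$. We have
$\lie g(1)=\Lambda^2V\otimes W$, $\lie g(-2)=V\otimes W$ and
$e_5=v_4v_5\otimes w_3$.

Regard $a$ as a $5\times3$ matrix, and put $u=pa$ and $u'=p'a$. Let $\Delta_k$ be
the leading $k\times k$ minor of $a$, for $k=1,2,3$. Define $P_k$ and $P_k'$ by
replacing its last row by the first $k$ entries of $u$ and of $u'$ respectively.
For $k=2,3$ define $Q_k$ by replacing its last two rows by those of $u$ and $u'$.
Together with $p_5$, $p_5'$ and $Z=p_4p_5'-p_5p_4'$, these are fourteen elements
of $\mathcal R$. Call a monomial in them \emph{standard} if it is divisible by
neither $\Delta_1Q_2$ nor $\Delta_2Q_3$.

In \eqref{pieri}, $\kappa$ has at most three parts, so the conditions are
$$\kappa_1\ge\kappa_1'\ge\{\kappa_1'',\kappa_2\}\ge\kappa_2'\ge
\{\kappa_2'',\kappa_3\}\ge\kappa_3'\ge\kappa_3''\ge0\ge\kappa_4''\ge\kappa_5'\ge\kappa_5''.$$
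The nine entries to the left of $0$ have eleven non-empty upper sets, and the
three on the right have three non-empty lower sets. Their signed indicator
functions have the multidegrees of our fourteen functions. On either side of $0$
the sets are nested, except for the pairs corresponding to $(\Delta_1,Q_2)$ and
$(\Delta_2,Q_3)$. Decomposing a triple into its level sets shows that the
standard monomials are counted by the Hilbert series of $\mathcal R$.

Up to non-zero scalars, $\partial a=(p_4v_5-p_5v_4)\otimes w_3$, and
$\partial p'$ is the cross product of the top three entries of the first two
columns of $a$, followed by two zeros. Hence $\partial u=0$ and
$\partial u'=(0,0,H)$, where $H$ is a non-zero combination of $\Delta_3$ and $Z$.
Thus
$$\partial P_3'=H\Delta_2,\qquad\partial Q_3=HP_2,$$
and $\partial$ kills the other twelve functions.

Those twelve, with $Q_2$ omitted, are algebraically independent. This is seen by
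using $a,u,u',p_4,p_5,p_4',p_5'$ as birational coordinates, since the functions
can then be ordered so that each involves a new coordinate. The relations among
the twelve are therefore generated by the irreducible one,
$\Delta_1Q_2=P_1P_2'-P_1'P_2$. In particular, their monomials not divisible by
$\Delta_1Q_2$ are linearly independent.

Let $\ve$ be the total degree of a monomial in $P_3'$ and $Q_3$. On monomials
with $\ve=e$, the operator $\partial^e$ is $e!H^e$ times the substitution
$P_3'\mapsto\Delta_2$, $Q_3\mapsto P_2$, and $\partial^{e+1}$ is zero. For fixed
$e$ the substitution is injective on standard monomials, because $\Delta_2$ and
$Q_3$ do not both occur. Their images under $\partial^e$ are therefore linearly
independent. It follows that the standard monomials form a basis of $\mathcal R$
as in \S\ref{red}.

The triples \eqref{triple} of the fourteen functions, together with
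$(1,0,\omega_5)$, are those in \S\ref{closed}. The label $*$ marks $\Delta_1,Q_2$
and the label $\dagger$ marks $\Delta_2,Q_3$. This proves Theorem
\ref{closed}.\qed

\end{document}
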